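\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[scale = .7]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{question*}{Question}

\newcommand{\es}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{Orthogonal colorings of the sphere and two-colored lunes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen and Lee proved that a 4-coloring of the sphere $\es$ with no
monochromatic orthogonal pair comes from a regular octahedron if and only if
each color class has a dominating set. We give a short and self-contained
proof. A connectedness argument along one great circle produces a lune that
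carries only two colors, and plane geometry shows that such a lune forces the
octahedral pattern. The hypothesis is needed for only two of the four classes.
As a consequence, the theorem of Holmsen and Lee on locally octahedral
colorings follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\es$ for the set of unit vectors in $\RR^3$. An \emph{orthogonal
4-coloring} is a partition $\es=S_1\cup S_2\cup S_3\cup S_4$ into non-empty
\emph{color classes}, none of which contains two orthogonal vectors.

The known examples are built from octants. A closed \emph{octant} is the set of
points of $\es$ whose coordinates in some orthonormal basis are all
non-negative. One basis cuts the sphere into eight octants, one for each face
of a regular octahedron. Giving each antipodal pair of open octants its own
color, and distributing the boundary points suitably, yields an orthogonal
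4-coloring. Accordingly, a set is called \emph{octahedral} if it lies in
$Q\cup(-Q)$ for some closed octant $Q$, and a 4-coloring is called
\emph{octahedral} if all its classes are. Holmsen and Lee \cite{HL} raised the
problem of whether anything else can occur.

\begin{question*}
Must an orthogonal 4-coloring of $\es$ be octahedral?
\end{question*}

Their main theorem gives a positive answer under a topological hypothesis. A
\emph{dominating set} of $S\subset\es$ is a non-empty open set $D\subset\es$
such that $S$ meets all the great circles that meet $D$. For example, a set
with non-empty interior is dominated by its interior.

The purpose of this note is to give a simpler proof of that theorem. By a
\emph{lune} we mean a congruent copy of
\[
\{(x_1,x_2,x_3)\in\es \: : \: |x_2|<\varepsilon|x_1|\},\qquad \varepsilon>0.
\]
Thus our lunes are open and centrally symmetric: a lune is swept out by a great
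circle turning about two antipodal points, which are themselves left out. A set
is \emph{two-colored} if it meets at most two color classes.

\begin{theorem}\label{main}
For an orthogonal 4-coloring of $\es$ the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item The coloring is octahedral.
\item Each color class has a dominating set.
\item For at least two indices $i$, the closure $\cl{S_i}$ is disjoint from
some great circle (which may depend on $i$).
\item Some lune is two-colored.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is the theorem of Holmsen and Lee
\cite[Theorem~1]{HL}, while (iii) and (iv) are the intermediate stages of our
proof. Since (iii) involves only two classes, we also obtain a short proof of
their second result. Call a set \emph{locally octahedral} if all its subsets
with at most three points are octahedral.

\begin{theorem}[{\cite[Theorem~2]{HL}}]\label{local}
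The classes of an orthogonal 4-coloring of $\es$ are all locally octahedral
precisely when the coloring is octahedral.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{P1} and deduce Theorem~\ref{local}
in Section~\ref{P2}. Neither section uses any result from the literature.
Section~\ref{C} compares our argument with the original one.

\bigskip

\noindent\textbf{\emph{Remarks and historical notes.}}
Three colors are not enough to separate all orthogonal pairs in $\es$. This
follows from the Kochen--Specker theorem \cite{KS}; other proofs, and the
coloring by octants, can be found in Simmons \cite{Sim} and in Godsil and Zaks
\cite{GZ}. The question above is recorded as open in a recent paper of Didin
and Voronov \cite{DV}, and we know of no earlier proof of the Holmsen--Lee
theorem other than the one in \cite{HL}.

Two of our tools come from \cite{HL}: the fact that no great circle carries all
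four colors, and the device of perturbing a great circle through limit points
of two classes so that it meets both classes. Our Claim~\ref{cross} is an
instance of this device. The choice of three points in Section~\ref{P2} is also
theirs. In their work on 3-colorings of spheres of other radii, Cherkashin and
Voronov \cite[Section~2.1]{CV} use similar perturbations, as well as the
uniqueness of the 2-coloring of a connected bipartite subgraph, a principle
that reappears in Section~\ref{rigid}. Finally, it is known that thin bands
around a great circle contain odd cycles of the orthogonality graph; see Noel
\cite{Noel} and the references there. We construct no such cycle, but this is
the phenomenon behind the contradiction in Section~\ref{exist}.

\section{Proof of Theorem \ref{main}}\label{P1}

We regard $\es$ as a graph in which orthogonal points are \emph{neighbors}. The
neighbors of $x$ form a great circle $x^\perp$, which avoids the color of $x$.
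In particular, no great circle carries all four colors. Let $N(X)$ be the set
of points having a neighbor in $X$. If $X$ is open then so is $N(X)$, because a
great circle meeting $X$ still meets $X$ after a small rotation.

The common neighbors of two points $a\neq\pm b$ are
$\pm(a\times b)/\|a\times b\|$. Continuity of this expression gives the
following.

\begin{obs}\label{cont}
If $a\neq\pm b$ have a common neighbor in an open set $U$, then so do any two
points $a'$ and $b'$ sufficiently close to $a$ and $b$, respectively.
\end{obs}

\begin{lemma}\label{walk}
Let $U$ be open and let $x\in U$ have a neighbor in $U$. Then every point $x'$
sufficiently close to $x$ is joined to $x$ by a walk of length four with all
its vertices in $U$.
\end{lemma}

\begin{proof}
Let $y\in U$ be a neighbor of $x$. The circle $y^\perp$ passes through $x$, so
it contains a point $z\in U$ with $z\neq\pm x$. By Observation~\ref{cont}, if
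$x'\in U$ is close to $x$, then $z$ and $x'$ have a common neighbor $y'\in U$.
The walk is $x,y,z,y',x'$.
\end{proof}

Fix an orthogonal 4-coloring. We show that
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i), and
the first two implications are immediate.

If (i) holds, then each class lies in a closed set whose area is a quarter of
that of $\es$. The complement of any three of these closed sets is a non-empty
open subset of the remaining class, and so it dominates that class. This is
(ii).

If $D$ dominates $S_i$, then every point of $N(D)$ has a neighbor in $S_i$.
Hence the open set $N(D)$ is disjoint from $S_i$, and therefore from
$\cl{S_i}$. It contains the great circle $d^\perp$ for any $d\in D$, so (ii)
implies (iii).

\subsection{The existence of a two-colored lune}\label{exist}
We prove (iii)$\Rightarrow$(iv). Put
\[
G_i=\{x\in\es \: : \: x^\perp\cap\cl{S_i}=\emptyset\}.
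\]
This set is open because $\cl{S_i}$ is compact, and by definition no point of
$N(G_i)$ has color $i$. By (iii) we may assume that there are points $p\in G_1$
and $q\in G_2$.

Suppose, for a contradiction, that no lune is two-colored. Then the sets $G_i$
are pairwise disjoint. Indeed, if $x\in G_i\cap G_j$ with $i\neq j$, then
colors $i$ and $j$ are absent from a neighborhood of $x^\perp$, and every
neighborhood of a great circle contains a lune. The same supposition yields the
following rule.

\begin{claim}\label{cross}
If $\{i,j,k,l\}=\{1,2,3,4\}$, then $N(G_i)\cap N(G_j)\subset G_k\cup G_l$.
\end{claim}

\begin{proof}
The open set $W=N(G_i)\cap N(G_j)$ carries only the colors $k$ and $l$. For
every $x\in W$ we have
\begin{equation}\label{pinch}
a\in x^\perp\cap\cl{S_k},\quad b\in x^\perp\cap\cl{S_l}
\qquad\Longrightarrow\qquad b=\pm a.
\end{equation}
Otherwise Observation~\ref{cont} would give points $a'\in S_k$ and $b'\in S_l$
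with a common neighbor in $W$, and no color would be left for that neighbor.

Suppose that some $y\in W$ lies in neither $G_k$ nor $G_l$. Then $y^\perp$
contains points $a\in\cl{S_k}$ and $b\in\cl{S_l}$, and $b=\pm a$ by
\eqref{pinch}. Let $x$ run over a short open arc of $a^\perp$ which contains
$y$ and lies in $W$. Each circle $x^\perp$ passes through both $a$ and $b$, so
by \eqref{pinch} none of its points other than $\pm a$ has color $k$ or $l$.
Thus the sets $x^\perp\setminus\{\pm a\}$ sweep out a two-colored lune,
contrary to our supposition.
\end{proof}

Let $H=N(G_1)$ and $G=G_2\cup G_3\cup G_4$. With $i=1$, Claim~\ref{cross} says
that
\begin{equation}\label{spread}
\text{if $x\in G_j$ and $j\neq 1$, then every neighbor of $x$ in $H$ lies in
$G\setminus G_j$.}
\end{equation}
Consider the great circle $E=p^\perp\subset H$. The set $E\cap G$ is open in
$E$, and it is non-empty since by \eqref{spread} it contains $E\cap q^\perp$.
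It is also closed. Indeed, a point $x\in E\cap\cl{G}$ has a neighbor in $E$, so
Lemma~\ref{walk} provides a walk in $H$ from a point of $G$ to $x$, and by
\eqref{spread} this walk never leaves $G$.

Since $E$ is connected, it lies in $G$, and hence in a single one of the
disjoint open sets $G_2$, $G_3$, $G_4$. Any two orthogonal points of $E$ now
contradict \eqref{spread}. This proves (iv).

\subsection{The coloring forced by a two-colored lune}\label{rigid}
We prove (iv)$\Rightarrow$(i). Choose orthonormal coordinates in which the
two-colored lune is $\{|x_2|<\varepsilon|x_1|\}$. Identify $\RR^2$ with the
open upper hemisphere by $u\mapsto(u,1)/\|(u,1)\|$. Lines correspond to halves
of great circles, so no line carries all four colors. Two points $u,v\in\RR^2$
are neighbors exactly when $u\cdot v=-1$. Consequently,
\begin{equation}\label{ray}
\text{if the ray $\{tu:t>0\}$ has color $i$ and $u\cdot v<0$, then $v$ does not
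have color $i$.}
\end{equation}

The upper half of the lune becomes the set
$U=\{(s,t):|t|<\varepsilon|s|\}$, which consists of two opposite open sectors.
Each $u\in U$ has the neighbor $-u/\|u\|^2$ in the opposite sector. The two
colors of $U$ alternate along any walk in $U$, so by Lemma~\ref{walk} the color
is locally constant on $U$. The two sectors are therefore monochromatic, and
their colors differ.

Let $U'$ be $U$ rotated by $\pi/2$. If $v\in U'$, then each open sector of $U$
contains a vector $u$ with $u\cdot v=0$, and hence also one with $u\cdot v<0$.
By \eqref{ray}, the set $U'$ carries only the other two colors, and the
previous paragraph applies to $U'$ as well.

After renaming the colors, the four open half-axes thus have colors $1,2,3,4$
in counterclockwise order, starting with the positive horizontal one. We read
colors modulo $4$. By \eqref{ray}, the open quadrant $P_k$ between the
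half-axes of colors $k$ and $k+1$ carries only these two colors. We show that
they appear in the expected order, where $\arg u\in[0,2\pi)$ denotes the polar
angle of $u$.

\begin{claim}\label{order}
If $u\in P_k$ has color $k$ and $v\in P_k$ has color $k+1$, then
$\arg u\leq\arg v$.
\end{claim}

\begin{proof}
By symmetry let $k=1$. Suppose that $\arg v<\arg u$, and put $w=-u-v\in P_3$,
as in Figure~\ref{fig}. Then $\arg v+\pi<\arg w<\arg u+\pi$. Hence the segment
$uw$ crosses the half-axes of colors $2$ and $3$, and the segment $wv$ crosses
those of colors $4$ and $1$. The point $w$ has color $4$ or $3$. In the first
case the line $uw$ carries all four colors, and in the second case the line
$wv$ does.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (-3,0) -- (3,0);
\draw[gray] (0,-2.2) -- (0,2.2);
\node[right] at (3,0) {$1$};
\node[above] at (0,2.2) {$2$};
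\node[left] at (-3,0) {$3$};
\node[below] at (0,-2.2) {$4$};
\draw[thick] (0.5,1.5) -- (-2.5,-2) -- (2,0.5);
\fill (0.5,1.5) circle (2.2pt) node[right] {$u\in S_1$};
\fill (2,0.5) circle (2.2pt) node[above right] {$v\in S_2$};
\fill (-2.5,-2) circle (2.2pt) node[left] {$w$};
\end{tikzpicture}
\caption{No color is available for $w$.}\label{fig}
\end{figure}

By Claim~\ref{order}, for $k=1,2,3,4$ there is an angle
$\theta_k\in[(k-1)\pi/2,\,k\pi/2]$ such that a point $u\in P_k$ has color $k$
if $\arg u<\theta_k$, and color $k+1$ if $\arg u>\theta_k$. Put
$\theta_0=\theta_4-2\pi$. The open sector from direction $\theta_{k-1}$ to
direction $\theta_k$ then has color $k$ throughout, so by \eqref{ray} its angle
is at most $\pi/2$. The four angles add up to $2\pi$, so each equals $\pi/2$.

On the sphere, this means that each class $S_k$ contains the interior of a
closed octant $Q_k$. A point outside $Q_k\cup(-Q_k)$ has both a positive and a
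negative coordinate in the basis defining $Q_k$. It is therefore orthogonal to
an interior point of $Q_k$, and cannot have color $k$. Hence
$S_k\subset Q_k\cup(-Q_k)$ for every $k$, which is (i). \qed

\section{Proof of Theorem \ref{local}}\label{P2}

Subsets of octahedral sets are octahedral, which gives one direction. For the
other, suppose that every class is locally octahedral. The inequality
\begin{equation}\label{triple}
(u\cdot v)(u\cdot w)(v\cdot w)\geq 0
\end{equation}
holds for any three points of an octant, and is unchanged when a point is
replaced by its antipode. So it holds for all $u,v,w\in S_i$, and by continuity
for all $u,v,w\in\cl{S_i}$.

If $p$ is an interior point of $\cl{S_i}$, then $\cl{S_i}$ is disjoint from
$p^\perp$. Indeed, suppose that $u\in\cl{S_i}\cap p^\perp$. For small $t>0$ the
points $v=p\cos t+u\sin t$ and $w=p\cos t-u\sin t$ lie in $\cl{S_i}$, and the
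product in \eqref{triple} equals $-\sin^2 t\,\cos 2t<0$.

When finitely many closed sets cover a non-empty open set, one of them has an
interior point. So some closure, say $\cl{S_1}$, has an interior point, and
therefore misses a great circle. Its complement is then a non-empty open set
covered by the other three closures, so one of these also has an interior point
and misses a great circle. Condition (iii) of Theorem~\ref{main} holds, and the
coloring is octahedral. \qed

\section{Final remarks}\label{C}

\subsection{Comparison with the original proof}
The proof in \cite{HL} determines the shapes of the four maximal dominating
sets. It shows that their components are convex, and classifies the points of
the boundary curves by the colors that accumulate there. Its central step
\cite[Lemma~7]{HL} is a case analysis, including a general position argument
for tangent circles, which shows that each of the other three colors
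accumulates along an arc of each curve. The curves are then placed on three
great circles, and these are shown to be mutually perpendicular.

None of these steps occurs above. We never describe the sets $G_i$ beyond
noting that they are open, and the octants are obtained from one lune by adding
up four angles. In the same way, the deduction of Theorem~\ref{local} no longer
requires the auxiliary results on coverings of the circle and on 3-colorings of
the sphere \cite[Observation~10 and Lemma~9]{HL}.

\subsection{Non-octahedral colorings}
We do not settle the question in the introduction, but Theorem~\ref{main}
restricts a counterexample further. In a non-octahedral orthogonal 4-coloring,
every lune, however thin, carries at least three colors, and at least three of
the classes come arbitrarily close to every great circle. In particular, at
most one class has an interior point.

\end{document}
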